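\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
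\numberwithin{equation}{section}

\title[A Skolem-Mahler-Lech theorem for Noetherian algebras]
{A Skolem-Mahler-Lech theorem for iterated automorphisms of Noetherian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper extends the Skolem-Mahler-Lech theorem of Bell and Lagarias beyond
finitely generated algebras. Let $\sigma$ be an automorphism of a commutative
Noetherian $\QQ$-algebra $A$, let $I,J$ be ideals, and let $S$ be the set of
integers $n$ with $\sigma^n(I)\supseteq J$. We show that $S$ consists of
finitely many arithmetic progressions and a finite set whenever $A$ modulo its
Jacobson radical is finitely generated over a $\sigma$-stable field whose
periodic elements have bounded periods. The condition on periods is necessary.
For general Noetherian algebras, a case left open by Bell and Lagarias, the
conclusion is false. In Krull dimension one the sets $S$ that occur are exactly
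the finite unions of arithmetic progressions and of sets whose gaps tend to
infinity. In dimension $d$, after removing finitely many progressions, $S$
contains no sum of $d+1$ infinite sets, and this is best possible for every $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bell and Lagarias \cite{BL} proved a Skolem-Mahler-Lech theorem for the orbit of
an ideal under an automorphism of a finitely generated algebra. They observed
that nothing survives if all finiteness conditions on the algebra are dropped,
and they left open the intermediate case of Noetherian algebras
\cite[Section 6]{BL}.

This paper treats that case. We prove that finite generation is needed only
modulo the Jacobson radical, and we describe what replaces the theorem for other
Noetherian algebras. We begin by recalling the earlier results. All rings are
commutative with identity.

\subsection{The Skolem-Mahler-Lech theorem}

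The theorem of Skolem \cite{Sk}, Mahler \cite{Ma} and Lech \cite{Le} says that
the zero set of a linear recurrence in characteristic zero is eventually
periodic. We use the two-sided form of this conclusion.

\begin{defi}
A \emph{progression} is a set $a+N\ZZ$ with $N\ge1$. A subset of $\ZZ$ has the
\emph{SML property} if it is the union of finitely many progressions and a
finite set.
\end{defi}

Bell \cite{Be} established this property for the times at which the orbit of a
point, under an automorphism of an affine variety, visits a subvariety. Bell,
Ghioca and Tucker \cite{BGT10} treated forward orbits of \'etale maps. For an
automorphism $\sigma$ of a ring $A$ and ideals $I,J$ of $A$, put
\[
S(I,J):=\{n\in\ZZ:\ \sigma^n(I)\supseteq J\}.
\]

\begin{thm}[Bell and Lagarias \cite{BL}]\label{thm:BL}
If $A$ is finitely generated over a field $K$ of characteristic zero and
$\sigma$ is a $K$-algebra automorphism, then every $S(I,J)$ has the SML
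property.
\end{thm}

Lesieutre and Litt \cite{LL} proved the corresponding statement for closed
subschemes of a smooth variety with an \'etale endomorphism, and they bounded
the moduli of the progressions in certain infinite families of subschemes.

Less is known without finite generation. Bell, Ghioca and Tucker \cite{BGT15}
showed that a return set in any Noetherian topological space consists of
finitely many arithmetic progressions and a set of Banach density zero; they
also discuss related work of Favre, Gignac and Petsche. This applies to $S(I,J)$
when $A$ is Noetherian and $I$ is radical. In the other direction, Benedetto,
Ghioca, Kurlberg and Tucker \cite[Proposition 7.1]{BGKT} found a $p$-adic
analytic curve that meets an orbit at infinitely many, extremely sparse, times;
see also Yang \cite{Ya}.

\subsection{Main results}

An element, ideal or submodule is \emph{stable} under $\sigma$ if it equals its
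image, and \emph{periodic} if it is stable under a positive power of $\sigma$.
We write $\Jac(A)$ for the Jacobson radical, which is stable under every
automorphism.

\begin{defi}
Let $\sigma$ be an automorphism of a field $L$, and let $L^{\per}$ be the
subfield of periodic elements. We say that $\sigma$ has \emph{bounded periods}
on $L$ if some positive power of $\sigma$ is the identity on $L^{\per}$.
\end{defi}

\begin{thm}[SML theorem for Noetherian algebras]\label{thm:main}
Let $L$ be a field of characteristic zero with an automorphism $\sigma$.
\begin{enumerate}
\item[(a)] Suppose that $\sigma$ has bounded periods on $L$. Let $A$ be a
Noetherian ring such that $A/\Jac(A)$ is a finitely generated $L$-algebra. Then
for every ring automorphism of $A$ that induces $\sigma$ on $L$, and all ideals
$I,J$, the set $S(I,J)$ has the SML property. The progressions have a common
modulus that depends only on the automorphism and on the associated primes of
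$I$.
\item[(b)] Suppose that $\sigma$ does not have bounded periods on $L$. Then the
conclusion of {\rm (a)} fails for $A=L[[t,x,y]]$, with $\sigma$ acting on
coefficients.
\end{enumerate}
\end{thm}

Theorem \ref{thm:BL} is the case of (a) in which $\sigma$ is the identity on $L$
and $A$ itself is finitely generated. The next result holds for all Noetherian
$\QQ$-algebras.

\begin{defi}
A set $E\subseteq\ZZ$ is \emph{thin} if $E\cap(E+a)$ is finite for all $a\ne0$.
Equivalently, $E$ is finite or the gaps between its consecutive elements tend to
infinity.
\end{defi}

\begin{thm}[Structure theorem]\label{thm:structure}
Let $\sigma$ be a ring automorphism of a Noetherian $\QQ$-algebra $A$, and let
$I,J$ be ideals. Let $h$ be the largest height of a non-periodic associated
prime of $I$, with $h=0$ if there is none. Then $S(I,J)$ is the union of
finitely many progressions and a set $E$ of Banach density zero such that:
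\begin{enumerate}
\item[(a)] $E$ contains no sumset $B_0+B_1+\dots+B_h$ with all $B_i\subseteq\ZZ$
infinite;
\item[(b)] if $h\le1$, then $E$ is a finite union of thin sets.
\end{enumerate}
\end{thm}

For $h=0$, part (a) says that $S(I,J)$ has the SML property. The number of
summands in (a) cannot be lowered: for every $h\ge1$, Example \ref{ex:torus}
gives a Noetherian $\CC$-algebra of dimension $h$ in which some $S(I,J)$
contains a sum of $h$ infinite sets and no progression. Part (b) has a full
converse.

\begin{thm}[Classification in dimension one]\label{thm:dimone}
Let $K$ be any field of characteristic zero. For $S\subseteq\ZZ$ the following
are equivalent.
\begin{enumerate}
\item[(i)] $S=S(I,J)$ for some $K$-algebra automorphism of a Noetherian
$K$-algebra of Krull dimension one and some ideals $I,J$.
\item[(ii)] $S$ is a finite union of progressions and thin sets.
\end{enumerate}
Moreover, every thin set equals $S(I,J)$ for a $K$-algebra automorphism of a
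ring $A=R[x]$, where $R$ is a principal ideal domain containing $K$, $A/I=K$,
and $J=(x)$.
\end{thm}

So Theorem \ref{thm:BL} does not hold for all Noetherian $K$-algebras, even
regular factorial ones of dimension two. The squares and the powers of $2$ both
occur as sets $S(I,J)$. Since the gaps of a thin set may grow arbitrarily
slowly, the density statement of \cite{BGT15} admits no quantitative improvement
for these rings.

The proofs have three ingredients. The first is a $p$-adic interpolation theorem
for the iterates of a field automorphism (Theorem \ref{thm:arc}). It is needed
because the residue fields of a Noetherian algebra are arbitrary, and so is the
action on them. The second is a reduction from ideal inclusions to the vanishing
of a linear form (Proposition \ref{prop:reduction}). These two give Theorem
\ref{thm:structure}, and they give Theorem \ref{thm:main}(a) when $I$ contains a
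power of a maximal ideal $\fm$. A primary ideal $I\subseteq\fm$ is the
intersection of the ideals $I+\fm^k$, but an infinite intersection of sets with
the SML property need not have that property. The third ingredient is therefore
a modulus that works for all $k$ at once (Proposition \ref{prop:period}). This
is where bounded periods are used.

\subsection{Formal and local versions of the main result}

A $K$-automorphism of a finitely generated field extension of $K$ has bounded
periods, by Lemma \ref{lem:fgper}. Hence Theorem \ref{thm:main} has the
following consequence.

\begin{cor}\label{cor:K}
Let $K$ be a field of characteristic zero and $A$ a Noetherian $K$-algebra.
Suppose that $A/\Jac(A)$ is a finitely generated $K$-algebra, or that $A$ is
local and its residue field is a finitely generated extension of $K$. Then
$S(I,J)$ has the SML property for every $K$-algebra automorphism of $A$ and all
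ideals $I,J$.
\end{cor}

The first case includes the completion of a finitely generated algebra along any
ideal. Geometrically, the automorphism and the two subschemes need only be
defined on a formal neighborhood of an affine scheme of finite type. The second
case includes the local rings of $K$-varieties at arbitrary scheme-theoretic
points, and their completions. In the complete cases the data need not be
defined over any finitely generated ring, so they cannot simply be embedded in
$\ZZ_p$ as in \cite{BL}.

\subsection{Generalizations}

Several questions remain. In dimension at least two we do not classify the sets
$S(I,J)$; Theorem \ref{thm:structure} gives only necessary conditions. We do not
decide whether the SML property holds for every localization of a finitely
generated algebra, a question tied to the dynamical Mordell-Lang conjecture for
birational maps. Finally, our arguments use invertibility throughout, and we
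prove nothing about general endomorphisms.

\section{$p$-Adic Preliminaries}

Let $p$ be an odd prime and $k$ a finite field of characteristic $p$. Let $W$ be
the ring of integers of the unramified extension of $\QQ_p$ with residue field
$k$, and let $W\langle z\rangle$ be the ring of power series over $W$ whose
coefficients tend to zero.

\begin{defi}
A sequence $u:\ZZ\to W$ is \emph{piecewise analytic} if there are $N\ge1$ and
series $U_a\in W\langle z\rangle$ such that $u(a+Nn)=U_a(n)$ for all
$a,n\in\ZZ$.
\end{defi}

Here $N$ may be replaced by any positive multiple. The property may be checked
separately on the residue classes modulo any integer.

\subsection{Analytic arcs}

The first lemma is a form of Bell's analytic arc theorem \cite{Be}. The proof is
Poonen's \cite{Po}.

\begin{lem}\label{lem:poonen}
Let $\tau$ be a $W$-algebra automorphism of $O=W[[y_1,\dots,y_m]]$, and let
$\xi:O\to W$ be a $W$-algebra homomorphism. For each $g\in O$ the sequence
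$n\mapsto\xi(\tau^ng)$ is piecewise analytic.
\end{lem}

\begin{proof}
Let $\fn$ be the maximal ideal of $O$. Choose $N$ such that $\tau^N$ is the
identity on the finite ring $O/\fn^2$, and put $\Delta=\tau^N-1$. Then
$\Delta(\fn^j)\subseteq\fn^{j+1}$ for $j\ge0$. Thus $\Delta$ is nilpotent on
each $O/\fn^j$, and $\tau^{Nn}=\sum_j\binom nj\Delta^j$ in the $\fn$-adic sense
for every $n\in\ZZ$. Since $\xi(\fn)\subseteq pW$, the number
$\xi(\tau^{a+Nn}g)$ is the value at $z=n$ of
\[
\sum_{j\ge0}\binom zj\,\xi(\Delta^j\tau^ag),\qquad
\text{where }\xi(\Delta^j\tau^ag)\in p^jW.
\]
This series lies in $W\langle z\rangle$, because $p^j/j!$ belongs to $\ZZ_p$ and
tends to zero.
\end{proof}

We also need recurrences with varying coefficients. For linear recurrences with
polynomial coefficients, compare Bell, Burris and Yeats \cite{BBY}.

\begin{lem}\label{lem:recurrence}
Suppose that $x_n\in W^m$ satisfies $x_{n+1}+x_{n-1}=H_n(x_n)$ for all
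$n\in\ZZ$. Here $H_n$ is an $m$-tuple of polynomials of bounded degree whose
coefficients are piecewise analytic in $n$. Then the coordinates of $x_n$ are
piecewise analytic.
\end{lem}

\begin{proof}
Let $N$ be $p$ times a modulus that works for all the coefficients. Then
$H_{a+Nn}(X)=\tilde H_a(pn,X)$ for some $\tilde H_a\in W[[y]][X]^m$. Each map
$(X',X)\mapsto(X,\tilde H_j(y,X)-X')$ is a polynomial automorphism over
$W[[y]]$. Fix $a$, apply these maps in turn for $j=a,\dots,a+N-1$, and then
apply $y\mapsto y+p$. The result is a $W$-automorphism $\Theta$ of
$\Spec W[[y]][X',X]$. It sends $\xi_n$ to $\xi_{n+1}$, where $\xi_n$ is the
$W$-point $(pn,x_{a+Nn-1},x_{a+Nn})$.

This $W$-scheme has finitely many $k$-points, so some power $\Theta^r$ fixes
them all. Its completed local ring at a $k$-point is a power series ring over
$W$. Now apply Lemma \ref{lem:poonen} to $\Theta^r$ and each of
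$\xi_0,\dots,\xi_{r-1}$.
\end{proof}

\subsection{Zeros of analytic functions}

Strassman's theorem \cite[Chapter 4, Theorem 4.1]{Ca} says that if
$U\in W\langle z\rangle$ reduces modulo $p$ to a nonzero polynomial of degree
$c$, then $U$ has at most $c$ zeros in $W$. In particular, the zero set of a
piecewise analytic sequence has the SML property. We record a standard uniform
version.

\begin{lem}\label{lem:strassman}
Let $V$ be a finite-dimensional $W[1/p]$-subspace of $W\langle z\rangle[1/p]$.
There is a constant $c$ such that every nonzero element of $V$ has at most $c$
zeros in $W$.
\end{lem}

\begin{proof}
The $W$-module $V\cap W\langle z\rangle$ is the unit ball of a norm on $V$, so
it is finitely generated. Its image in $k[z]$ therefore has bounded degree.
Scale a nonzero element of $V$ to have norm one, and apply Strassman's theorem.
\end{proof}

\section{Analytic Arc Theorem for Field Automorphisms}

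In this section we interpolate the iterates of a field automorphism. The field
may have infinite transcendence degree.

\begin{thm}[Analytic arc theorem for fields]\label{thm:arc}
Let $F$ be a field of characteristic zero with an automorphism $\sigma$. Suppose
that $F$ is generated by $\bigcup_{n\in\ZZ}\sigma^nG$ for a finite set $G$. Then
for some $p$ and $W$ there is an embedding $\varphi:F\to W[1/p]$ such that, for
each $g\in G$, the sequence $n\mapsto\varphi(\sigma^ng)$ takes values in $W$ and
is piecewise analytic.
\end{thm}

We use the following theorem to find a periodic orbit modulo $p$. Amerik
\cite{Am} used it in the same way for rational self-maps.

\begin{thm}[{Hrushovski \cite{Hr}; see \cite[Theorem 0.1]{Va}}]\label{thm:hr}
Let $c_1,c_2:C\to X$ be dominant morphisms of irreducible schemes of finite type
over $\overline{\FF}_q$, with $X$ defined over $\FF_q$. For all large $m$ there
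is $\gamma\in C(\overline{\FF}_q)$ with
$c_2(\gamma)=\mathrm{Fr}_{q^m}(c_1(\gamma))$, where $\mathrm{Fr}_{q^m}$ is the
$q^m$-power Frobenius map.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:arc}]
We describe $F$ by a correspondence, and then construct a path of this
correspondence that is both generic and analytic.

\smallskip\noindent\emph{Step 1: the correspondence.}
For an interval $\Lambda\subseteq\ZZ$, let $F_\Lambda$ be the subfield generated
by the $\sigma^nG$ with $n\in\Lambda$, and put $F_n=F_{[n,n]}$. The ideal of
polynomial relations among the elements of $\sigma G$ over $F_{(-\infty,0]}$ is
finitely generated, so it is defined over some $F_{[-m,0]}$. Replace $G$ by
$G\cup\sigma^{-1}G\cup\dots\cup\sigma^{-m}G$. Then $F_{(-\infty,0]}$ and
$F_{[0,1]}$ are linearly disjoint over $F_0$. By induction, all the
multiplication maps
\begin{equation}\label{eq:tensor}
F_{[i,i+1]}\otimes_{F_{i+1}}F_{[i+1,i+2]}\otimes_{F_{i+2}}\cdots
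\otimes_{F_j}F_{[j,j+1]}\longrightarrow F
\end{equation}
are injective.

Let $a=(a_1,\dots,a_d)$ be a transcendence basis of $F_0$ over $\QQ$. Choose
$u=(u_1,\dots,u_e)$ to be a transcendence basis of $F_{[0,1]}$ over both $F_0$
and $F_1$. This can be done one element at a time, since the two transcendence
degrees are equal and a field is not the union of two proper subfields.

Choose a finitely generated ring $R_0$ with fraction field $F_0$ that contains
$G$ and $a$. After inverting one element, $R_0$ is \'etale over $\ZZ[a]$.
Likewise choose a finitely generated ring $R_1$ with fraction field $F_{[0,1]}$
that contains, and is \'etale over, both $R_0[u]$ and $(\sigma R_0)[u]$. Put
$V=\Spec R_0$ and $\Gamma=\Spec R_1$. The inclusion and $\sigma$ induce
morphisms $s,t:\Gamma\to V$, respectively, and
\[
a:V\to\Aff^d_\ZZ,\qquad (s,u),\ (t,u):\Gamma\to V\times\Aff^e_\ZZ
\]
are \'etale. A \emph{path} is a sequence of points $\gamma_n$ of $\Gamma$ with
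$t(\gamma_n)=s(\gamma_{n+1})$.

\smallskip\noindent\emph{Step 2: generic paths give embeddings.}
Let $(\gamma_n)_{n\in\ZZ}$ be a path in $\Gamma(W)$. Suppose that the entries of
$a(s(\gamma_0))$ and of all the $u(\gamma_n)$ are algebraically independent over
$\QQ$. We claim that there is an embedding $\varphi:F\to W[1/p]$ with
\begin{equation}\label{eq:phi}
\varphi(\sigma^nr)=r(\gamma_n)\qquad(r\in R_1,\ n\in\ZZ).
\end{equation}

By the \'etale conditions, each of $a(s(\gamma_n))$ and $a(s(\gamma_{n+1}))$ is
algebraic over the field generated by the other and $u(\gamma_n)$. Counting
transcendence degrees, we see that the entries of $a(s(\gamma_n))$ and
$u(\gamma_n)$ are algebraically independent for each $n$. As $R_1$ is a domain
algebraic over $\ZZ[a,u]$, evaluation at $\gamma_n$ is injective on $R_1$.

Thus \eqref{eq:phi} defines an embedding of each $F_{[n,n+1]}$, and consecutive
embeddings agree on $F_{n+1}$. By \eqref{eq:tensor} they extend to a
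homomorphism on the subring of $F$ generated by all these fields. This subring
is algebraic over $\QQ[a,\sigma^nu:n\in\ZZ]$, where the homomorphism is
injective. So the homomorphism is injective, and it extends to the fraction
field $F$.

\smallskip\noindent\emph{Step 3: a periodic path modulo $p$.}
The set $s(\Gamma)$ is open and dense in $V$. Choose an odd prime $p$ such that
$V_{\FF_p}$ is nonempty and $s(\Gamma_{\FF_p})$ is dense in it. This excludes
only finitely many primes.

Work over $\overline{\FF}_p$. Since $V$, $s$ and $t$ are smooth, each
irreducible component of $\Gamma$ maps onto a dense open subset of a component
of $V$ under $s$, and likewise under $t$. So the components of $\Gamma$ are the
edges of a finite directed graph on the components of $V$. Every vertex has an
outgoing edge, so there is a cycle $C_1,\dots,C_l$, starting and ending at some
component $V'$.

The scheme of paths $C_1\times_V\dots\times_VC_l$ is nonempty, because dense
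open subsets of an irreducible scheme meet. Its starting-point and end-point
maps to $V'$ are smooth, and hence dominant on each of its components. By
Theorem \ref{thm:hr} there is a finite path $\gamma$ whose end point is the
image of its starting point under a power $\mathrm{Fr}$ of Frobenius. Since
$\Gamma,V,s,t$ are defined over $\FF_p$, we may concatenate
$\gamma,\mathrm{Fr}\,\gamma,\mathrm{Fr}^2\gamma,\dots$, and this sequence is
periodic. We obtain a finite field $k$ and a path $(\bar\gamma_n)_{n\in\ZZ}$ in
$\Gamma(k)$ of some period $N$. Let $W$ have residue field $k$.

\smallskip\noindent\emph{Step 4: lifting the path.}
Choose $N$-periodic lifts $\alpha_n\in W^d$ of $a(s(\bar\gamma_n))$ and
$\beta_n\in W^e$ of $u(\bar\gamma_n)$. The completed local ring of $\Gamma_W$ at
$\bar\gamma_n$ is $W[[X,U]]$, where $X=a\circ s-\alpha_n$ and $U=u-\beta_n$.
Write $a\circ t-\alpha_{n+1}=\Phi_n(X,U)$. Since $(t,u)$ is \'etale,
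$(X,U)\mapsto(\Phi_n(X,U),U)$ is an automorphism of $W[[X,U]]$. The paths in
$\Gamma(W)$ that lift $(\bar\gamma_n)$ correspond to sequences $X_n\in(pW)^d$
and $U_n\in(pW)^e$ with
\[
X_{n+1}=\Phi_n(X_n,U_n)\qquad(n\in\ZZ).
\]
We may prescribe $X_0$ and all the $U_n$ freely.

We take $U_{j+Nn}=h_j(pn)$ for $0\le j<N$, with $h_j\in(pW[[y]])^e$. We require
the entries of $X_0$ and of all the $U_n$ to be algebraically independent over
the field generated by the entries of the $\alpha_n$ and $\beta_n$. To arrange
this, choose $X_0$ first, enumerate $\ZZ$ as $n_0,n_1,\dots$, and take each
entry of each $h_j$ of the form
\[
\sum_{i\ge0}c_i\prod_{l<i}(y-pn_l),\qquad c_i\in pW.
\]
This converges in $W[[y]]$. Its value at $pn_i$ is a nonzero integer multiple of
$c_i$ plus a quantity determined by $c_0,\dots,c_{i-1}$. As $pW$ is uncountable,
the $c_i$ can be chosen successively to give the required independence. Step 2
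now provides $\varphi$.

Each map $(X,y)\mapsto(\Phi_j(X,h_j(y)),y)$ is an automorphism of $W[[X,y]]$.
Apply these in turn for $j=0,\dots,N-1$, and then apply $y\mapsto y+p$. The
resulting automorphism moves the point $(X_{Nn},pn)$ to $(X_{N(n+1)},p(n+1))$.
For $g\in G$ and $0\le j<N$, equation \eqref{eq:phi} shows that
$\varphi(\sigma^{j+Nn}g)$ is the value at $(X_{Nn},pn)$ of an element of
$W[[X,y]]$ that does not depend on $n$. Lemma \ref{lem:poonen} completes the
proof.
\end{proof}

We draw two consequences. If $\sigma$ is an automorphism of a ring $A$, a
\emph{$\sigma$-module} is a finitely generated $A$-module $M$ with an additive
bijection, also written $\sigma$, such that $\sigma(am)=\sigma(a)\sigma(m)$. For
$f\in M$ and a submodule $Q$, put
\[
T(f,Q):=\{n\in\ZZ:\ \sigma^nf\in Q\}.
\]

Suppose that $A=F$ is a field and $M=F^r$. The action on $M$ is then
$\sigma_M(v)=D\sigma(v)$ for some $D\in\mathrm{GL}_r(F)$. Let $X$ be an
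$r\times r$ matrix of indeterminates, and extend $\sigma$ to $F'=F(X)$ by
$\sigma(X)=XD$. We call $F'$ the \emph{frame field} of $M$. The columns of
$X^{-1}$ are a basis of $M\otimes_FF'$ consisting of fixed vectors, and
\begin{equation}\label{eq:frame}
\sigma_M^n(v)=X^{-1}\sigma^n(Xv)\qquad(v\in M,\ n\in\ZZ).
\end{equation}

The first consequence concerns semilinear maps. Semilinear recurrences with
periodic coefficients were treated by Duarte \cite{Du}.

\begin{cor}\label{cor:semilinear}
Let $M$ be a $\sigma$-module over a field $F$ of characteristic zero, and let
$f\in M$. There is a constant $c$ such that, for every subspace $Q$, the set
$T(f,Q)$ either contains a progression or has at most $c$ elements.
\end{cor}

\begin{proof}
Let $G$ consist of the entries of $X$ and $Xf$. Apply Theorem \ref{thm:arc} to
the subfield $F_1$ of the frame field generated by the $\sigma^nG$. By
\eqref{eq:frame}, the vectors $\sigma_M^nf$ have coordinates in $F_2=F\cap F_1$.
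Moreover there is an $N$ such that $\varphi(\sigma_M^{a+Nn}f)=U_a(n)$, where
$U_a$ is an $r$-tuple of elements of $W\langle z\rangle[1/p]$.

Suppose that $a+N\ZZ\not\subseteq T(f,Q)$. Choose an $F_2$-linear form $\lambda$
that vanishes on $Q\cap F_2^r$ but not at every $\sigma_M^{a+Nn}f$. Then
$\varphi(\lambda)U_a$ is a nonzero element of the span of the entries of $U_a$,
and it vanishes at each $n$ with $a+Nn\in T(f,Q)$. Lemma \ref{lem:strassman}
bounds the number of these $n$ independently of $Q$. Sum over $0\le a<N$.
\end{proof}

\begin{cor}\label{cor:fg}
Let $R$ be a finitely generated algebra over a field $L$ of characteristic zero,
and let $\sigma$ be a ring automorphism of $R$ with $\sigma(L)=L$. For every
$f\in R$ and every prime ideal $P$, the set $T(f,P)$ has the SML property.
\end{cor}

\begin{proof}
Let $x$ be an $m$-tuple of generators of $R$ with first entry $f$. There is an
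$m$-tuple $H$ of polynomials over $L$ with $\sigma(x)+\sigma^{-1}(x)=H(x)$.
Choose an $L$-algebra homomorphism $\xi:R\to\Omega$ with kernel $P$, where
$\Omega$ is an algebraically closed field. The vectors $x_n=\xi(\sigma^nx)$
satisfy
\[
x_{n+1}+x_{n-1}=H^{\sigma^n}(x_n),
\]
where $H^{\sigma^n}$ is obtained by applying $\sigma^n$ to the coefficients.

Extend $\sigma|_L$ to any automorphism of $\Omega$. Apply Theorem \ref{thm:arc}
to this automorphism, with $G$ consisting of the coefficients of $H$ and the
entries of $x_0$ and $x_1$. The recurrence shows that $\varphi(x_n)$ is defined
and lies in $W^m$ for all $n$. By Lemma \ref{lem:recurrence} its first
coordinate is piecewise analytic. The zero set of that coordinate is $T(f,P)$.
\end{proof}

\section{Linear Case}

In this section $A$ is a Noetherian ring with an automorphism $\sigma$, and
$\kappa(\fp)$ is the residue field at a prime $\fp$. If $J=(f_1,\dots,f_r)$,
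then
\begin{equation}\label{eq:ST}
-S(I,J)=T(f_1,I)\cap\dots\cap T(f_r,I),
\end{equation}
so it suffices to study the sets $T(f,Q)$.

A sum of two periodic submodules is periodic. Hence every submodule $Q$ of a
$\sigma$-module contains a largest periodic submodule, which we denote by
$Q^\circ$. The argument for part (2) below is that of
\cite{BGT15}.

\begin{lem}\label{lem:basic}
Let $Q$ be a submodule of a $\sigma$-module $M$, and let $f\in M$.
\begin{enumerate}
\item Suppose that $\sigma^NQ^\circ=Q^\circ$. If $T(f,Q)$ contains a progression
through $a$, then it contains $a+N\ZZ$.
\item If $T(f,Q)$ contains no progression, then it has Banach density zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $a+N'\ZZ\subseteq T(f,Q)$, the elements $\sigma^{a+N'n}f$ generate a
periodic submodule of $Q$. So $\sigma^af\in Q^\circ$, and the claim follows.

(2) For a submodule $M'$, put $T(M')=\{n:\sigma^nM'\subseteq Q\}$. Suppose that
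$T(f,Q)$ has positive upper Banach density, and choose $M'\ni f$ maximal such
that $T(M')$ does. The translates $T(M')-c$, $c\ge0$, cannot all meet pairwise
in sets of density zero. So for some $c\ge1$ the set
$T(M')\cap(T(M')-c)=T(M'+\sigma^cM')$ has positive upper Banach density.
Maximality gives $\sigma^cM'\subseteq M'$, and the ascending chain condition
gives equality. Then $T(M')$ is a nonempty union of classes modulo $c$, and it
lies in $T(f,Q)$.
\end{proof}

\begin{defi}
A \emph{linear set} for $\sigma$ at a prime $\fp$ is a set $T(f,\ker\ell)$,
where $M$ is a $\sigma$-module, $f\in M$, and $\ell:M\to\kappa(\fp)$ is
$A$-linear.
\end{defi}

\begin{prop}\label{prop:reduction}
Let $Q$ be a submodule of a $\sigma$-module $M$, and let $f\in M$. There is
$N\ge1$ such that, for each $a$, the set $\{n:a+Nn\in T(f,Q)\}$ either
\begin{enumerate}
\item[(i)] equals $\ZZ$, or
\item[(ii)] is a subset of a linear set for $\sigma^N$, at an associated prime
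of $M/Q$, that contains no progression.
\end{enumerate}
The same holds for every positive multiple of $N$.
\end{prop}

\begin{proof}
If $E$ is a linear set for $\sigma^N$, then $\{n:b+rn\in E\}$ is a linear set
for $\sigma^{Nr}$ at the same prime. This gives the last assertion. It also
shows that the conclusion is preserved under finite intersections. By primary
decomposition we may therefore assume that $\Ass(M/Q)\subseteq\{\fp\}$.

We use induction on the length of $(M/Q)_\fp$, for all automorphisms at once. If
the length is zero, then $Q=M$. Otherwise choose a nonzero linear map
$\ell:M\to\kappa(\fp)$ that vanishes on $Q$, and choose $N$ such that
$(\ker\ell)^\circ$ is $\sigma^N$-stable.

If $a+N\ZZ\not\subseteq T(f,\ker\ell)$, then (ii) holds for $a$ by Lemma
\ref{lem:basic}(1). In the remaining case the elements $\sigma^{a+Nn}f$ generate
a $\sigma^N$-module $M'\subseteq\ker\ell$. The module $M'/(M'\cap Q)$ embeds in
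$M/Q$ and has smaller length at $\fp$. Apply the induction hypothesis to
$\sigma^N$, $M'$, $M'\cap Q$ and $\sigma^af$. Finally take a common multiple of
the moduli obtained for $0\le a<N$.
\end{proof}

\begin{prop}\label{prop:linear}
Suppose that $A$ is a $\QQ$-algebra. Let $E$ be a linear set for $\sigma$ at
$\fp$ that contains no progression.
\begin{enumerate}
\item If $\fp$ contains a $\sigma$-stable ideal $\fa$ such that $A/\fa$ is
finitely generated over a $\sigma$-stable subfield, then $E$ is finite.
\item If $\fp$ is periodic, then $E$ is finite.
\item If $\hgt\fp\le h$, then $E$ contains no sum of $h+1$ infinite sets.
\item If $\hgt\fp\le1$, then $E$ is a finite union of thin sets.
\end{enumerate}
\end{prop}

\begin{proof}
Write $E=T(f,\ker\ell)$. The symmetric algebra $C=\Sym_A(M)$ is finitely
generated over $A$, and $\sigma$ acts on it. The map $\ell$ extends to an
$A$-algebra homomorphism $C\to\kappa(\fp)$. Its kernel $P_0$ is a prime lying
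over $\fp$, and $E=T(f,P_0)$. Part (1) follows by applying Corollary
\ref{cor:fg} to $C/\fa C$.

Call a prime $P$ of $C$ \emph{admissible} if $T(f,P)$ contains no progression.
The prime $P_0$ is admissible. If $P$ is admissible, so is every prime contained
in some $\sigma^nP$.

\smallskip\noindent\emph{Claim A. For each periodic prime $\fq$ of $A$ there is
a constant $c(\fq)$ with $|T(f,P)|\le c(\fq)$ for all admissible $P$ lying over
$\fq$.}

Let $\sigma^r\fq=\fq$. Then $M\otimes_A\kappa(\fq)$ is a $\sigma^r$-module over
$\kappa(\fq)$. An element of $M$ lies in $P$ exactly when its image lies in the
kernel of the $\kappa(\fq)$-linear map $M\otimes_A\kappa(\fq)\to\kappa(P)$.
Apply Corollary \ref{cor:semilinear} to the images of
$f,\sigma f,\dots,\sigma^{r-1}f$. This proves the claim, and with it (2).

\smallskip\noindent\emph{Claim B. Let $P$ be admissible, with $P\cap A$ not
periodic. Suppose that $B+D\subseteq T(f,P)$, where $B$ is infinite. Then there
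is an admissible $P'$ with $D\subseteq T(f,P')$ and
$\hgt(P'\cap A)<\hgt(P\cap A)$.}

The ideal generated by the $\sigma^df$, $d\in D$, lies in $\sigma^{-b}P$ for
every $b\in B$. It has finitely many minimal primes, so one of them, say $P'$,
lies in $\sigma^{-b}P$ for two different $b$. Then $P'$ is admissible. The prime
$P'\cap A$ lies in two distinct primes of height $\hgt(P\cap A)$, so its height
is smaller. This proves the claim.

\smallskip
We prove (3) for all the sets $T(f,P)$ with $P$ admissible and
$\hgt(P\cap A)\le h$, by induction on $h$. If $P\cap A$ is periodic, then
$T(f,P)$ is finite by Claim A. This covers $h=0$, because $\sigma$ permutes the
finitely many minimal primes of $A$. Otherwise, if
$B_0+\dots+B_h\subseteq T(f,P)$ with all $B_i$ infinite, then Claim B with
$B=B_0$ and $D=B_1+\dots+B_h$ contradicts the induction hypothesis.

For (4) we may assume that $\fp$ is not periodic. Choose an integer $c\ge1$ with
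$c\ge c(\fq)$ for all minimal primes $\fq$ of $A$. By the two claims, a set $D$
with $c+1$ elements has only finitely many translates inside $E$. List the
elements of $E$ in increasing order as $e_j$, with $j$ in an interval of $\ZZ$.
Up to translation there are only finitely many sets $D$ of bounded diameter. So
for each $g$, only finitely many $j$ satisfy $e_{j+c}-e_j\le g$. Hence each of
the $c$ sets $\{e_j:j\equiv i\pmod c\}$ is thin.
\end{proof}

\section{Uniform Periods}

In this section we find one modulus that serves for all the ideals primary to a
given maximal ideal. Lesieutre and Litt \cite{LL} obtained such moduli on smooth
varieties by $p$-adic means. For $K$-automorphisms of $K[[x_1,\dots,x_d]]$ one
can use the fact that all eigenvalues on jets are products of eigenvalues on the
cotangent space. This fact underlies Arnold's theorem on intersection
multiplicities; see \cite{SY}. Proposition \ref{prop:local} is a semilinear
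substitute for it.

\begin{lem}\label{lem:fgper}
Let $F'/F$ be a finitely generated field extension, and let $\sigma$ be an
automorphism of $F'$ with $\sigma(F)=F$. If $\sigma$ has bounded periods on $F$,
then it has bounded periods on $F'$.
\end{lem}

\begin{proof}
Put $E=(F')^{\per}$. The fields $F$ and $E$ are linearly disjoint over
$F^{\per}$. Indeed, take a minimal $F$-linear relation among elements of $E$,
with one coefficient equal to $1$. Apply a positive power of $\sigma$ that fixes
these elements, and subtract. By minimality, all the coefficients are periodic.

The compositum $FE$ is a subextension of a finitely generated extension, so
$FE=F(y_1,\dots,y_r)$ for some $y_i\in E$. Put $E_1=F^{\per}(y_1,\dots,y_r)$.
Then $FE_1$ and $E$ are linearly disjoint over $E_1$, while $E\subseteq FE_1$.
Hence $E=E_1$, and $\sigma$ has finite order on this field.
\end{proof}

\begin{prop}\label{prop:local}
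Let $(O,\fn)$ be a Noetherian local ring whose residue field $F$ has
characteristic zero. Let $\sigma$ be an automorphism of $O$ with bounded periods
on $F$. Then there is $N\ge1$ such that every periodic ideal of $O$ is
$\sigma^N$-stable.
\end{prop}

\begin{proof}
Let $F'$ be the frame field of $\fn/\fn^2$. By Lemma \ref{lem:fgper}, some
$\tau=\sigma^N$ fixes every periodic element of $F'$. Call a $\tau$-module over
$F'$ \emph{unipotent} if it has a basis $e_1,\dots,e_r$ with $\tau e_i-e_i$ in
the span of $e_1,\dots,e_{i-1}$ for each $i$. This class is closed under stable
subspaces, quotients, extensions and tensor products, and hence under exterior
powers. It contains $(\fn/\fn^2)\otimes_FF'$, and so it contains every
$(\fn^i/\fn^{i+1})\otimes_FF'$.

We claim that a periodic subspace of a unipotent module is $\tau$-stable. By
passing to an exterior power we may assume that the subspace is a line, stable
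under $\tau^m$. Let $w$ be the generator whose last nonzero coordinate is $1$.
Then $\tau^mw=w$. The last nonzero coordinate of any nonzero $\tau^m$-fixed
vector is periodic, and therefore fixed by $\tau$. So $\tau-1$ maps a
$\tau^m$-fixed vector in the span of $e_1,\dots,e_i$ to a $\tau^m$-fixed vector
in the span of $e_1,\dots,e_{i-1}$. Thus $(\tau-1)^rw=0$. The greatest common
divisor of $(z-1)^r$ and $z^m-1$ in $\QQ[z]$ is $z-1$, so $\tau w=w$. This
proves the claim.

Now let $Q$ be a periodic ideal, and put $Q_k=Q+\fn^k$. We show by induction
that $Q_k$ is $\tau$-stable, starting from $Q_0=O$. If $Q_k$ is stable, then
$U=Q_k/\fn Q_k$ is a $\tau$-module over $F$. The images of $Q_k\cap\fn^i$, for
$0\le i\le k+1$, form a stable filtration of $U$ that ends in zero. Its
successive quotients are subquotients of the $\fn^i/\fn^{i+1}$, so
$U\otimes_FF'$ is unipotent. We have $\fn Q_k\subseteq Q_{k+1}\subseteq Q_k$,
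and $Q_{k+1}/\fn Q_k$ is a periodic subspace of $U$. By the claim its extension
to $F'$ is stable, and hence $Q_{k+1}$ is stable. Finally $Q=\bigcap_kQ_k$, by
Krull's intersection theorem.
\end{proof}

The next result applies to maximal ideals that need not be periodic.

\begin{prop}\label{prop:period}
Let $A$ and its automorphism $\sigma$ be as in Theorem \ref{thm:main}{\rm(a)},
and let $\fm$ be a maximal ideal. There is $N=N(\fm)\ge1$ such that $I^\circ$ is
$\sigma^N$-stable for every $\fm$-primary ideal $I$.
\end{prop}

\begin{proof}
Put $\fq=\fm^\circ$. Some minimal prime over $\fq$ lies in $\fm$. That prime is
periodic, so it equals $\fq$. Let $\sigma^r\fq=\fq$. Since
$\Jac(A)\subseteq\fq$, the field $\kappa(\fq)$ is finitely generated over $L$.
By Lemma \ref{lem:fgper} and Proposition \ref{prop:local}, applied to
$\sigma^r$, there is a multiple $N$ of $r$ such that all periodic ideals of
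$A_\fq$ are $\sigma^N$-stable.

Let $I$ be $\fm$-primary, and choose a multiple $m$ of $r$ with
$\sigma^mI^\circ=I^\circ$. Then $I^\circ=\bigcap_{n\in\ZZ}\sigma^{mn}I$. Let
$\fp=(I^\circ:x)$ be an associated prime of $I^\circ$. It is periodic, since
$\sigma^m$ permutes these primes. For some $n$ we have $x\notin\sigma^{mn}I$,
and so
\[
\fp\subseteq(\sigma^{mn}I:x)\subseteq\sigma^{mn}\fm.
\]
Thus $\sigma^{-mn}\fp$ is a periodic ideal contained in $\fm$. It follows that
$\fp\subseteq\sigma^{mn}\fq=\fq$.

Since all its associated primes lie in $\fq$, the ideal $I^\circ$ is the
contraction of $I^\circ A_\fq$. The latter is periodic and hence
$\sigma^N$-stable. So $I^\circ$ is $\sigma^N$-stable.
\end{proof}

\section{Proofs of Main Results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (b) is Example \ref{ex:local} below. For (a), note that $A$ is a
$\QQ$-algebra, since nonzero integers are units modulo $\Jac(A)$.

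Suppose first that $I$ is primary, and choose a maximal ideal
$\fm\supseteq\sqrt I$. Since $A/I$ embeds in its localization at $\fm$, Krull's
intersection theorem gives $I=\bigcap_{k\ge1}(I+\fm^k)$. So for $f\in A$,
\[
T(f,I)=\bigcap_{k\ge1}T_k,\qquad T_k:=T(f,I+\fm^k).
\]
The only associated prime of $I+\fm^k$ is $\fm$. By Proposition
\ref{prop:reduction}, and by Proposition \ref{prop:linear}(1) with
$\fa=\Jac(A)$, each $T_k$ has the SML property.

Take $N=N(\fm)$ from Proposition \ref{prop:period}. If a class $a+N\ZZ$ is not
contained in $T(f,I)$, then it is not contained in some $T_k$. By Lemma
\ref{lem:basic}(1), the set $T_k\cap(a+N\ZZ)$ contains no progression, and so it
is finite. Thus each class modulo $N$ either lies in $T(f,I)$ or meets it in a
finite set.

For general $I$, take a minimal primary decomposition and choose one maximal
ideal containing each associated prime. Let $N$ be a common multiple of the
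corresponding integers $N(\fm)$. By \eqref{eq:ST}, each class modulo $N$ either
lies in $S(I,J)$ or meets it in a finite set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The assertions are unchanged by $n\mapsto-n$, so we may work with $T=-S(I,J)$.
Apply Proposition \ref{prop:reduction} to each term of \eqref{eq:ST}, with a
common $N$. Remove from $T$ the classes modulo $N$ that it contains, and call
the rest $E$. For each $a$, the set $E_a=\{n:a+Nn\in E\}$ is empty, or lies in a
linear set for $\sigma^N$, at an associated prime of $I$, that contains no
progression.

By Lemma \ref{lem:basic}(2), $E$ has Banach density zero. By Proposition
\ref{prop:linear}(2) and (3), no $E_a$ contains a sum of $h+1$ infinite sets. If
$E$ contained such a sum, we could shrink each summand to lie in one class
modulo $N$ and obtain such a sum in some $E_a$. This proves (a). Part (b)
follows from Proposition \ref{prop:linear}(2) and (4).
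\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimone}]
Theorem \ref{thm:structure}(b) shows that (i) implies (ii). The converse and the
last assertion follow from Example \ref{ex:thin}, with $J=(f)$ and with
$\sigma$ replaced by $\sigma^{-1}$.
\end{proof}

\section{Examples}

We give three examples, which complete the proofs above and show that the
theorems are sharp. For an $R$-module $M$, we write $R\oplus M$ for the ring in
which $M$ is an ideal of square zero.

\begin{exam}\label{ex:thin}
Let $K$ be a field of characteristic zero. Let $S=P\cup E_1\cup\dots\cup E_r$,
where $P$ is a union of classes modulo $N$ and the $E_j$ are thin. Then
$S=T(f,I)$ for a $K$-algebra automorphism of a Noetherian $K$-algebra of
dimension one. If $S$ is thin, one may instead take the algebra to be $R[x]$,
with $R$ a principal ideal domain, $f=x$ and $R[x]/I=K$.
\end{exam}

\begin{proof}
The idea is that a sequence can vanish on a thin set while its first difference
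behaves like a generic sequence. Choose an injection
$\nu:\{1,\dots,r\}\times\ZZ\to\ZZ_{>0}$ with $\nu(j,n)\ge|n|$, and put
\[
\xi_j(n)=\begin{cases}0&\text{if }n\in E_j,\\
2^{\nu(j,n)!}&\text{if }n\notin E_j,\end{cases}
\qquad\zeta_j(n)=\xi_j(n+1)-\xi_j(n).
\]
Take indeterminates $t$ and $z_{j,i}$, for $1\le j\le r$ and $i\in\ZZ$. For
$G\in K[t,z_{j,i}]$, let $G[n]$ be the value of $G$ at $t=n$ and
$z_{j,i}=\zeta_j(n+i)$.

We claim that if $G\ne0$, then $G[n]\ne0$ for all but finitely many $n$. By
expanding the coefficients in a $\QQ$-basis of $K$, we may assume that they are
rational. Suppose that only indices $|i|<l$ occur in $G$. For large $|n|$, each
$E_j$ has at most one point in $[n-l,n+l]$. The linear forms $X_{j,i+1}-X_{j,i}$
remain independent when, for each $j$, at most one of the indeterminates
$X_{j,i}$ is set to zero. Hence $G[n]$ is the value of one of finitely many
nonzero polynomials at $n$ and certain of the numbers $2^{\nu(j,n+i)!}$ with
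$|i|\le l$.

As $|n|\to\infty$, the logarithms of the absolute values of these arguments tend
to infinity. So does the ratio of the larger to the smaller of any two of these
logarithms. Order the variables by the size of their values. The
lexicographically largest monomial then dominates all the others, and the claim
follows.

Let $F=K(t,z_{j,i})$, with the $K$-automorphism given by $\sigma(t)=t+1$ and
$\sigma(z_{j,i})=z_{j,i+1}$. Choose $w_{j,i}\in K[[\epsilon]]$ algebraically
independent over $K(\epsilon)$, for instance distinct series among the
$\exp(\epsilon^m)$, $m\ge1$. Define an embedding $\iota:F\to K((\epsilon))$ and
discrete valuations $v_n$ on $F$ by
\[
\iota(t)=\epsilon,\qquad\iota(z_{j,i})=\zeta_j(i)+\epsilon w_{j,i},\qquad
v_n(g)=\ord_\epsilon\iota(\sigma^ng).
\]
For a polynomial $G$, the power series $\iota(\sigma^nG)$ has constant term
$G[n]$. By the claim, each nonzero $g\in F$ has $v_n(g)=0$ for all but finitely
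many $n$. Put
\[
R=\{g\in F:\ v_n(g)\ge0\text{ for all }n\in\ZZ\}.
\]
This is a $\sigma$-stable ring containing $K[t,z_{j,i}]$. We have $v_n(t-n)=1$,
and $v_m(t-n)=0$ for $m\ne n$. So each nonzero $g\in R$ is a unit times
$\prod_n(t-n)^{v_n(g)}$. Every ideal of $R$ is therefore generated by elements
of $K[t]$, and $R$ is a principal ideal domain.

Let $C=R[x_1,\dots,x_r,\ y_a:a\in\ZZ/N\ZZ]$. Extend $\sigma$ to $C$ by
$\sigma(x_j)=x_j+z_{j,0}$ and $\sigma(y_a)=y_{a+1}$. Define a $K$-algebra
homomorphism $\ev:C\to K$ as follows. On $R$ it is the constant term of $\iota$.
It sends $x_j$ to $\xi_j(0)$. It sends $y_a$ to $0$ if the class $a$ lies in
$P$, and to $1$ otherwise. Since $\sigma^{n+1}x_j-\sigma^nx_j=z_{j,n}$, we get
$\ev(\sigma^nx_j)=\xi_j(n)$ for all $n\in\ZZ$. Hence $f=y_0x_1\cdots x_r$
satisfies $T(f,\ker\ev)=S$. If $S$ is thin, take $r=1$ and omit the $y_a$. This
gives the last assertion.

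To reach dimension one, let $M\subset C$ consist of the polynomials of total
degree at most $r+1$. It is a $\sigma$-module over $R$ and contains $f$. The
ring $R\oplus M$ is Noetherian of dimension one, and $\sigma$ acts on it. Since
$\ev(t)=0$, the set $I=tR\oplus(M\cap\ker\ev)$ is an ideal, and $T((0,f),I)=S$.
\end{proof}

The next example shows that the number of summands in Theorem
\ref{thm:structure}(a) is optimal.

\begin{exam}\label{ex:torus}
For each $h\ge1$ there is a Noetherian $\CC$-algebra of dimension $h$, with a
$\CC$-algebra automorphism and ideals $I,J$, such that $S(I,J)$ contains a sum
of $h$ infinite sets but no progression.
\end{exam}

\begin{proof}
Let $\omega=(\omega_0,\omega')\in\RR\times\RR^h$ have coordinates that, together
with $1$, are linearly independent over $\QQ$. By Kronecker's theorem the points
$n\omega$, with $n$ in any progression, are dense in $(\RR/\ZZ)^{h+1}$. Let
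$e_0,\dots,e_h$ be the standard basis of $\RR^{h+1}$.

For $1\le j\le h$ we construct a real analytic map
$\varepsilon_j:\RR\to\RR^{h+1}$ of period $1$, with
$|\varepsilon_j'|\le1/(2h)$, such that the curve $s\mapsto se_j+\varepsilon_j(s)$
passes through $b\omega$ modulo $\ZZ^{h+1}$ for all $b$ in an infinite set
$B_j$. Start with $\varepsilon=0$. Suppose that a trigonometric polynomial
$\varepsilon$ achieves this for $b_1,\dots,b_k$ at the parameters
$s_1,\dots,s_k$. Put $\Pi(s)=\prod_{i\le k}\sin^2\pi(s-s_i)$, and choose
$s_{k+1}$ with $\Pi(s_{k+1})\ne0$. By density there is a new integer $b_{k+1}$
with
\[
b_{k+1}\omega\equiv s_{k+1}e_j+\varepsilon(s_{k+1})+v\pmod{\ZZ^{h+1}},
\]
where $v$ is as small as we please. Replace $\varepsilon$ by
$\varepsilon+v\Pi/\Pi(s_{k+1})$. If the successive $v$ are small enough, the
process converges uniformly on the strip $|\mathrm{Im}\,s|\le1$, and the limit
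$\varepsilon_j$ satisfies the bound on the derivative.

For $s\in\RR^h$, write
$\sum_j(s_je_j+\varepsilon_j(s_j))=(\eta(s),\Psi(s))\in\RR\times\RR^h$. The map
$\Psi-\mathrm{id}$ is $\ZZ^h$-periodic, with derivative of norm at most $1/2$.
So $\Psi$ is an analytic diffeomorphism of $\RR^h$ that commutes with integer
translations. Hence $G=\exp(2\pi i\,\eta\circ\Psi^{-1})$ is a real analytic
function on $(\RR/\ZZ)^h$. Put $\lambda=\exp(2\pi i\omega_0)$. By construction
\[
E=\{n\in\ZZ:\ G(n\omega')=\lambda^n\}
\]
contains $B_1+\dots+B_h$. By Kronecker's theorem it contains no progression.

Let $R$ be the ring of complex-valued real analytic functions on $(\RR/\ZZ)^h$.
Frisch \cite[Th\'eor\`eme I.9]{Fr} proved that the ring of holomorphic germs
along a compact semianalytic set with a basis of Stein neighborhoods is
Noetherian. Applied to the unit torus in $\CC^h$, this shows that $R$ is
Noetherian. The elements of a proper ideal have a common zero, since otherwise
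the ideal would contain a nowhere vanishing sum $\sum|r_i|^2$. The ideal of a
point $\theta^0$ is generated by the $h$ functions
$\exp(2\pi i\theta_j)-\exp(2\pi i\theta_j^0)$, and the coordinate subtori give a
chain of primes of length $h$. So $\dim R=h$.

Put $(\sigma r)(\theta)=r(\theta+\omega')$. Extend $\sigma$ to $A=R\oplus R^2$
by $\sigma(r,r_1,r_2)=(\sigma r,\lambda\sigma r_1,\sigma r_2)$. Let $I$ be the
ideal defined by $r(0)=r_1(0)+r_2(0)=0$, and let $f=(0,1,-G)$. Then $T(f,I)=E$,
so $S(I,(f))=-E$.
\end{proof}

The last example proves Theorem \ref{thm:main}(b). It applies, for instance, to
any automorphism of $\overline{\QQ}$ of infinite order. Thus the condition on
the residue field in Corollary \ref{cor:K} cannot be dropped.

\begin{exam}\label{ex:local}
Suppose that $\sigma$ does not have bounded periods on $L$, and let it act on
the coefficients of $A=L[[t,x,y]]$. There are prime ideals $I,J$ of $A$ such
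that $S(I,J)$ does not have the SML property.
\end{exam}

\begin{proof}
For $\xi,\eta\in tL[[t]]$ and $g\in L[[t,x]]$, put
\[
D(n)=\sigma^n\eta-g(\sigma^n\xi)\in L[[t]].
\]
If $I=(x-\xi,y-\eta)$ and $J=(y-g)$, then $S(I,J)$ is the zero set of $D$. These
ideals are prime when $D(0)=0$. We arrange that $D(0)=0$, and that for each
$i\ge1$ there are positive multiples $m_i,n_i$ of $i!$ with $D(m_i)\ne0$ and
$D(n_i)=0$. This suffices: a progression that contains infinitely many $n_i$ has
the form $N\ZZ$, and so it contains $m_N$.

Put $\Lambda=L^{\per}[t]$ and $O=L^{\per}[[t]]$. A \emph{stage} consists of
$\xi,\eta\in t\Lambda$, a polynomial $g\in O[x]$, and a finite set $Z\ni0$ of
integers, such that the $\sigma^n\xi$ for $n\in Z$ are distinct and $D$ vanishes
on $Z$. We start with $\xi=\eta=g=0$ and $Z=\{0\}$.

Given a stage, let $c$ be the sum of $\ord_t(\sigma^n\xi-\sigma^{n'}\xi)$ over
the pairs $n<n'$ in $Z$. Suppose that $d>c$ and that we change $\xi$ and $\eta$
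by elements of $t^d\Lambda$. These orders are unchanged, and the values $D(n)$
for $n\in Z$ now lie in $t^dO$. By Lagrange interpolation we can \emph{correct}
$g$ by an element of $t^{d-c}O[x]$ so as to obtain a stage with the same $Z$. We
use two moves.

\smallskip\noindent\emph{Creating $m_i$.}
Choose a positive multiple $m$ of $i!$ such that $\sigma^m$ fixes $\xi$ and
$\eta$. By hypothesis there is $b\in L^{\per}$ with $\sigma^mb\ne b$. Replace
$\eta$ by $\eta+bt^d$, with $d$ large, and correct $g$. Since $\sigma^m\xi=\xi$
and $D(0)=0$, we get $D(m)=(\sigma^mb-b)t^d\ne0$. Put $m_i=m$.

\smallskip\noindent\emph{Creating $n_i$.}
Take $e>c$ large and put $d=e+c$. Choose $\mu\in\Lambda$ congruent to
$(\partial g/\partial x)(\xi)$ modulo $t^e$. Choose a positive multiple $n$ of
$i!$ such that $\sigma^n$ fixes $\xi$, $\eta$ and $\mu$, and choose
$b\in L^{\per}$ with $\sigma^nb\ne b$. Replace $(\xi,\eta)$ by
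$(\xi+bt^d,\eta+\mu bt^d)$ and correct $g$. The congruence for $\mu$ still holds
for the new data. Put $\delta=(\sigma^nb-b)t^d$. Then $\sigma^n\xi=\xi+\delta$
and $\sigma^n\eta=\eta+\mu\delta$, so
\[
D(n)=\mu\delta-\bigl(g(\xi+\delta)-g(\xi)\bigr)\in t^{d+e}O.
\]
The value of $\Pi(x)=\prod_{n'\in Z}(x-\sigma^{n'}\xi)$ at $\sigma^n\xi$ is
nonzero, of order at most $d+c$. So we can make $D(n)=0$ by adding to $g$ an
element of $t^{e-c}O\cdot\Pi$. Put $n_i=n$ and add it to $Z$.

\smallskip
In both moves the changes to $\xi$, $\eta$ and $g$ can be made divisible by any
prescribed power of $t$. Perform the two moves for $i=1,2,\dots$, with these
powers tending to infinity and exceeding the order of each $D(m_j)$ already
created. The data converge $t$-adically to $\xi,\eta\in tL[[t]]$ and
$g\in L[[t,x]]$. In the limit $D(0)=D(n_i)=0$ and $D(m_i)\ne0$ for all $i$.
\end{proof}

\end{document}
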